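\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathrsfs}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\T{\mathbb T}
\def\e{{\rm e}}\def\d{{\rm d}}\def\eps{\varepsilon}\def\si{\sigma}\def\dd{\delta}
\def\ph{\varphi}\def\cI{\mathcal I}\def\cT{\mathcal T}\def\cN{\mathcal N}
\def\cS{\mathcal S}\def\sG{\mathscr G}\def\<{\langle}\def\>{\rangle}
\def\var{{\rm var}}
\allowdisplaybreaks

\begin{document}

\title{\bf Strong Feller Property and Gradient Estimates for Heat Equations Driven by Degenerate Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the points at which the semigroup of the one-dimensional stochastic heat equation with multiplicative white noise is strong Feller, with no ellipticity assumption. They are exactly the initial values for which the noise coefficient does not vanish identically along the deterministic trajectory. The result covers Gaussian noise with a general smooth coefficient, and $\alpha$-stable type noise with a bounded smooth coefficient which does not change sign. For finite variance noise with a non-negative coefficient bounded below on an arbitrarily small interval, we prove a gradient estimate of the sharp order $\e^{C/t}$. The proof couples two solutions by controls computed from a randomized forecast of the solution.
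\end{abstract}

\section{Introduction}

Consider the following equation on the circle $\T=\R/\mathbb Z$:
\begin{equation}\label{E}
\partial_tu=\Delta u+b(x,u)+\si(x,u)\dot L,\qquad u(0)=\ph\in E:=C(\T),
\end{equation}
where $L$ is a L\'evy space-time white noise of one of two kinds.
\begin{enumerate}
\item[{\bf (G)}] $L=W$ is the Gaussian white noise.
\item[{\bf (J)}] $L=\sum_ir_i\xi_i\dd_{(t_i,y_i)}$ is a subordinate white noise. Here the $\xi_i$ are independent standard normal variables, and $(t_i,y_i,r_i)$ are the atoms of an independent Poisson measure on $\R_+\times\T\times(0,\infty)$ with intensity $\d t\,\d y\,\rho(\d r)$. We require that $\rho((1,\infty))<\infty$, and that on $(0,1]$ the measure $\rho$ has a density comparable to $r^{-1-\alpha}$ for some $\alpha\in(0,2)$.
\end{enumerate}
The choice $\rho(\d r)=r^{-1-\alpha}\d r$ gives the symmetric $\alpha$-stable noise, and $\rho(\d r)=\e^{-r^2}r^{-1-\alpha}\d r$ gives the relativistic one. We assume
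\begin{enumerate}
\item[{\bf (A)}] $b,\si\in C^2(\T\times\R)$. The functions $b':=\partial_ub$, $\si':=\partial_u\si$ and their first derivatives in $(x,u)$ are bounded by a constant $K\ge1$. In case {\bf (J)}, $\si$ is also bounded and satisfies
\begin{equation}\label{Z}
|\si'|^2\le 2K|\si|.
\end{equation}
\end{enumerate}
By Taylor's formula, \eqref{Z} is automatic when $\si\ge0$, whatever the zero set of $\si$ may be. Under {\bf (A)}, Picard iteration gives a unique mild solution (cf.\ \cite{Wa,CDH}), and $u(t)\in E$ a.s.\ for each $t$. Let $P_t(\ph,\cdot)$ be the law of $u(t)$. We are interested in the regularity of
$$P_tf(\ph):=\E f(u(t)),\qquad t>0,\ f\in\mathcal B_b(E).$$

For SDEs in $\R^d$ driven by a subordinate Brownian motion, Wang, Xu and Zhang \cite{WXZ} proved a Bismut-Elworthy-Li formula and sharp gradient estimates, provided the noise coefficient is invertible. For \eqref{E} with Gaussian noise, the strong Feller property goes back to Peszat and Zabczyk \cite{PeZ}; see also \cite{WZ,HM18}. These results assume that $\si$ has no zeros. Non-degenerate additive stable noise is treated in \cite{PrZ}.

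Much less is known when $\si$ may vanish. For linear equations with additive Gaussian noise, the strong Feller property is equivalent to null controllability \cite{DZ,LX}. For the Allen-Cahn equation with additive noise localized in space, Liu, Xiang and Zhang \cite{LXZ} recently proved the asymptotic strong Feller property and exponential mixing. For a general degenerate $\si$, the closest results concern the real random variable $u(t,x)$ in the Gaussian case. Pardoux and Zhang \cite{PaZ} showed that it has a density if and only if the noise is switched on before time $t$, and Mueller and Nualart \cite{MN} studied the smoothness of this density. We prove that the same minimal condition governs the regularity of the whole infinite-dimensional transition probability.

Let us explain why the usual argument is not available. A Bismut type formula absorbs a variation $h$ of the initial value into a shift $k$ of the noise. The variation $w$ of the solution satisfies
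$$\partial_tw=\Delta w+b'(u)w+\si'(u)w\dot L+\si(u)k,\qquad w(0)=h,$$
and one needs $w(t)=0$. If $\si(u)$ is non-zero only on a small set, this is a null control problem. Its classical solution uses the \emph{future} of the potential $b'(u)$, and then $\si'(u)w\dot L$ is no longer an It\^o differential. Moreover, for stochastic heat equations with bounded adapted coefficients, null controllability by one localized adapted control is false in general \cite{HL}.

We proceed differently. First, on a time interval of length $\tau$ we only reduce $w$ by the factor $\e^{-1/\tau}$, at the price $\e^{C/\tau}$ in total variation. These steps can be chained in finite time. Second, such a step needs only an approximate forecast of $u$. We randomize the forecast, so that two nearby solutions produce it with almost the same probability. Third, the term $\si'(u)w\dot L$ is cancelled by a change of the noise wherever $\si(u)$ is not too small, and it is shown to be negligible elsewhere.

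Let $\Phi_t\ph$ be the solution of \eqref{E} without noise. We write $\|\cdot\|_q$ for the $L^q$-norm, and $\|\mu-\nu\|_\var:=\sup_A|\mu(A)-\nu(A)|$.

\begin{theorem}\label{T1}
Assume {\bf (A)}, and let $L$ be as in {\bf (G)} or {\bf (J)}.
\begin{enumerate}
\item[{\rm (i)}] For any $t>0$ and $\ph\in E$, the following statements are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $\si(x,\Phi_s\ph(x))\ne0$ for some $(s,x)\in(0,t)\times\T$;
\item[{\rm (b)}] $\|P_t(\psi,\cdot)-P_t(\ph,\cdot)\|_\var\to0$ as $\|\psi-\ph\|_2\to0$, $\psi\in E$;
\item[{\rm (c)}] $P_tf$ is continuous at $\ph$ for every $f\in\mathcal B_b(E)$.
\end{enumerate}
\item[{\rm (ii)}] Suppose that $L$ has finite variance, that \eqref{Z} holds, and that $\inf_{O\times\R}|\si|>0$ for some non-empty open interval $O\subset\T$. Then there are constants $C,m\ge0$ such that for all $t>0$, $\ph,\psi\in E$ and $f\in\mathcal B_b(E)$,
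\begin{equation}\label{GE}
|P_tf(\ph)-P_tf(\psi)|\le\e^{C/(t\wedge1)}(1+\|\ph\|_\infty)^m\|f\|_\infty\|\ph-\psi\|_2.
\end{equation}
In case {\bf (J)} one may take $m=0$.
\end{enumerate}
\end{theorem}

Let $\cS_t$ be the set of those $\ph$ for which (a) fails, and let $\cS:=\bigcap_{t>0}\cS_t$. A solution starting in $\cS$ is deterministic for all time.

\begin{corollary}\label{C1}
Assume {\bf (A)}. The supports of two distinct ergodic invariant probability measures can meet only in $\cS$. If $P_t(\ph,\cdot)$ converges weakly as $t\to\infty$ to an invariant probability measure $\mu$ with $\mu(\cS)=0$, then it converges in total variation.
\end{corollary}

\paragraph{Remark 1.1.} (1) If $\si(x_0,\cdot)$ has no zeros for a single point $x_0$, then $P_t$ is strong Feller on all of $E$. If $b$ and $\si$ do not depend on $x$ and the zeros of $\si$ are isolated, then the only exceptional initial values are the constants $c$ with $b(c)=\si(c)=0$. In case {\bf (G)} this applies to $\si(u)=u$ and to $\si(u)=\sin u$, with initial values of arbitrary sign.

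(2) The order $\e^{C/t}$ in \eqref{GE} is sharp. Let $b=0$, and let $\si=\si(x)$ vanish near $x_0$. For the constant initial value $a$, the variable $u(t,x_0)$ has mean $a$ and variance at most $\e^{-2c/t}$ for small $t$. Take $a=4\e^{-c/t}$ and $f(\ph)=1_{\{\ph(x_0)>a/2\}}$. Chebyshev's inequality gives $P_tf(a)-P_tf(0)\ge1/2$.

(3) In case {\bf (J)} we do not treat simple zeros of $\si(x,\cdot)$. In case {\bf (G)} these are handled by Lemma \ref{L5}, which uses a comparison principle that two-sided jumps destroy. Part (i) needs no moment condition on $L$, so it includes the $\alpha$-stable noise for every $\alpha\in(0,2)$.

(4) Several ingredients come from earlier work. Subordination and the finite-jump approximation are used as in \cite{WXZ}, and the perturbation of jump sizes goes back to Bismut \cite{Bi}. Theorem \ref{T2} is a short-time form of the asymptotic strong Feller inequality of \cite{HM06}, and its iteration follows the pattern of Lebeau and Robbiano \cite{LR}. Anticipating controls were used for additive noise in \cite{HM06,Shk,LXZ}. Lemma \ref{L3} rests on the frequency function method of \cite{Po,EFV,PW}. The weights \eqref{pi} are the exponential mechanism of McSherry and Talwar \cite{MT}, from differential privacy.

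\medskip

Section 2 collects some standard estimates and a deterministic control lemma. Section 3 proves the one-step estimate, which is the main part of the work. In Section 4 we iterate it and deduce the results above.

\section{Preliminaries}

Unless otherwise stated, $L$ has finite variance; in case {\bf (J)} this means $\int r^2\rho(\d r)<\infty$. Let $G_t(x)$ be the heat kernel on $\T$. For a kernel $\Gamma$ and a function or noise $X$, put
$$(\Gamma\star X)(t,x):=\int_{[0,t)\times\T}\Gamma_{t-s}(x-y)X(\d s,\d y).$$
We write $\si(u)$ for $\si(x,u(t,x))$, and similarly for $b,b',\si'$. Then \eqref{E} reads
$$u=\e^{t\Delta}\ph+G\star b(u)+G\star(\si(u)L).$$
For $t\le1$ we have $G_t\le Ct^{-1/2}$, so second moments are governed by the operator
$$\cI Y(t):=\int_0^t(t-s)^{-1/2}\e^{(t-s)\Delta}Y(s)\,\d s.$$
Its $n$-th power has the kernel $\pi^{n/2}\Gamma(n/2)^{-1}(t-s)^{n/2-1}G_{t-s}$, with $\Gamma(\cdot)$ Euler's function. Hence, for non-negative $Y_0$ and non-negative integrable $Y$ on $[0,1]\times\T$, iteration gives the pointwise implication
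\begin{equation}\label{Gr}
Y\le Y_0+C\,\cI Y\quad\Longrightarrow\quad Y\le Y_0+C'\,\cI Y_0.
\end{equation}

In case {\bf (J)}, let $L^\eta$ be obtained from $L$ by keeping only the atoms with $r_i>\eta$. For $\eta>0$ the corresponding equation is solved pathwise, one atom after another, and its solution is a measurable function of the atoms. All constants below are independent of $\eta\in[0,1)$. Finally, set
$$V(\ph):=1+\|\ph\|_{C^{1/3}}\ \text{ in case {\bf (G)}},\qquad V(\ph):=1\ \text{ in case {\bf (J)}}.$$

\begin{lemma}\label{L1}
Let $u,v$ be the solutions starting from $\ph,\psi$ with the same noise, and let $\tilde u(t):=u(t)-\e^{t\Delta}\ph$. There are $C,\gamma>0$ such that for $0\le s<t\le1$,
\begin{gather}
\E\|u(t)-v(t)\|_2^2\le C\|\ph-\psi\|_2^2,\qquad \E\|u(t)-v(t)\|_\infty\le Ct^{-1}\|\ph-\psi\|_2,\label{Lip}\\
\E\|\tilde u(t)-\tilde u(s)\|_\infty\le C(1+\|\ph\|_\infty)(t-s)^\gamma.\label{Inc}
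\end{gather}
In case {\bf (J)}, the solution at time $t$ for the noise $L^\eta$ converges in $L^2(\Omega\times\T)$, as $\eta\downarrow0$, to that for $L$. In case {\bf (G)}, for every $p<\infty$ the $L^p(\P)$-norms of
\begin{equation}\label{Mom}
\frac{t\|u(t)-v(t)\|_\infty}{\|\ph-\psi\|_2},\quad
\frac{\sup_{[0,1]\times\T}|u-v|}{\|\ph-\psi\|_\infty},\quad
\frac{\|u\|_{C^{1/6}([0,1]\times\T)}+V(u(t))}{V(\ph)},\quad
\frac{tV(u(t))}{1+\|\ph\|_\infty}
\end{equation}
are bounded by a constant $C_p$ (for the third one, when $V(\ph)<\infty$).
\end{lemma}

\begin{proof}
The It\^o isometry and \eqref{Gr} give
\begin{equation}\label{pw}
\E|u-v|^2(t,x)\le C\e^{t\Delta}|\ph-\psi|^2(x)\le Ct^{-1/2}\|\ph-\psi\|_2^2.
\end{equation}
This proves the first bound in \eqref{Lip}. The convergence as $\eta\downarrow0$ follows in the same way. In case {\bf (G)}, Burkholder's inequality gives \eqref{pw} for the squared $L^p(\P)$-norm. The other assertions are then the usual consequences of Kolmogorov's criterion \cite{Wa}.

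In case {\bf (J)}, take $p\in(\alpha\vee1,2)$ and $\beta\in(1,p\wedge(3-p))$. Then $\int r^p\rho(\d r)<\infty$. Let $X$ be predictable with $\sup_{s,y}\E|X(s,y)|^p\le1$, and let $\Xi:=G\star(XL)$. By Burkholder's inequality, $\E|\Xi(t,x)|^p\le C$ and
$$\E|\Xi(t,x)-\Xi(t,x')|^p\le C\int_0^1s^{-\frac{p-1}2}\Big(1\wedge\frac{|x-x'|}{\sqrt s}\Big)^p\d s\le C|x-x'|^\beta.$$
Since $\beta>1$, Kolmogorov's criterion gives $\E\|\Xi(t)\|_{C^{\gamma'}}\le C$ for some $\gamma'>0$. Applying this on $[t/2,t]$ to $X=\si(u)-\si(v)$ and using \eqref{pw}, we get the second bound in \eqref{Lip}. Taking $X=\si(u)$, we get $\E\|\tilde u(t)\|_{C^{\gamma'}}\le C(1+\|\ph\|_\infty)$. The It\^o isometry gives $\E\|\tilde u(t)-\tilde u(s)\|_2\le C(1+\|\ph\|_\infty)(t-s)^{1/4}$, and \eqref{Inc} follows by interpolation.
\end{proof}

In case {\bf (G)} we also use the standard \emph{comparison principle} (cf.\ \cite{DP,Mu,Sh}). Suppose that two equations have predictable, uniformly Lipschitz coefficients and the same noise coefficient. If their drifts and initial values are ordered, then so are their solutions.

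\begin{lemma}\label{L2}
Let $\Gamma$ be a kernel on $\R\times\T$ which vanishes for $t\le0$ and satisfies
$$\|\Gamma(a-\cdot)-\Gamma(a'-\cdot)\|_{L^{5/2}([0,1]\times\T)}\le A_1|a-a'|^{1/20},\qquad a,a'\in[0,1]\times\T.$$
Let $X$ be predictable with $\|X\|_{L^{10}([0,1]\times\T)}\le A_2$ a.s. Then $\Gamma\star(XW)$ has a continuous version and, for a universal constant $C$,
$$\P\big(\sup|\Gamma\star(XW)|>CA_1A_2s\big)\le\e^{-s^2},\qquad s\ge1.$$
\end{lemma}

\begin{proof}
The increment between $a$ and $a'$ is the terminal value of a continuous martingale. By H\"older's inequality its bracket is at most $(A_1A_2)^2|a-a'|^{1/10}$. So the field has sub-Gaussian increments, and it vanishes at $t=0$. The assertion is now Dudley's chaining bound.
\end{proof}

The kernel $G$ satisfies this hypothesis, since its $L^{5/2}$-modulus of continuity is of order $|x|^{1/5}+|t|^{1/10}$. The last lemma of this section is deterministic.

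\begin{lemma}\label{L3}
Let $O\subset\T$ be a non-empty open interval. There is $\kappa=\kappa(O,K)>0$ with the following property. Let $\tau\in(0,1]$ and $h\in E$. Let $B$ be measurable on $[0,\tau]\times\T$ with $|B|\le K$, and let $A\subset(0,\tau/2)$ have measure $|A|\ge\tau/8$. Then there is a function $F$, vanishing outside $A\times O$, such that the solution of
$$\partial_t\bar w=\Delta\bar w+B\bar w+F,\qquad\bar w(0)=h,$$
satisfies
$$\|F\|_\infty\vee\|\bar w\|_\infty\le\e^{\kappa/\tau}\|h\|_\infty,\qquad\|\bar w(\tau)\|_2\le\e^{-3/\tau}\|h\|_\infty.$$
\end{lemma}

\begin{proof}
(1) Let $\partial_sf+\Delta f+Bf=0$ on $(0,\tau)\times\T$, with $\|f(\tau)\|_2\le1$. We claim that
\begin{equation}\label{Obs}
\|f(0)\|_2\ge\e^{-3/\tau}\quad\Longrightarrow\quad\int_O|f(s_0,x)|\,\d x\ge\e^{-C/\tau}\ \text{ for all }s_0\in(0,\tau/2).
\end{equation}
By the energy inequality, the hypothesis gives $\e^{-C/\tau}\le\|f(s)\|_2\le C$ on $[0,\tau]$. We may assume that $O=(-r,r)$, and we regard $f$ as a periodic function on $\R$.

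Fix $\mu\in(0,\tau]$. For $s\in[s_0,\tau)$ put $\theta:=s-s_0+\mu$, and let $\<\cdot,\cdot\>$ and $\|\cdot\|$ refer to the centered Gaussian measure of variance $2\theta$ on $\R$. Set
$$I:=\|f\|^2,\quad D:=\|f_x\|^2,\quad N:=\frac{\theta D}I,\quad U:=-Bf,\quad Y:=\frac U2-\mathcal Af,$$
where $\mathcal Af:=f_{xx}-\frac x{2\theta}f_x$. Integration by parts gives
$$I'=2D+2\<U,f\>,\quad D'=2\|f_{xx}\|^2-2\<\mathcal Af,U\>,\quad D=-\<\mathcal Af,f\>,$$
and $\|\mathcal Af\|^2=\|f_{xx}\|^2+D/(2\theta)$. Therefore
$$(\theta D)'=2\theta\big(\|Y\|^2-\tfrac14\|U\|^2\big),\qquad DI'=2\<Y,f\>^2-\tfrac12\<U,f\>^2\le2\|Y\|^2I.$$
It follows that $N'\ge-\theta K^2/2\ge-K^2$.

On $[3\tau/4,\tau)$ we have $\tau/4\le\theta\le2\tau$, and so $\e^{-C/\tau}\le I\le C\tau^{-1/2}$. Integrating $I'/I\ge2N/\theta-2K$ over this interval, we find a point in it where $N\le C/\tau$. Hence $N(s_0)\le C_1/\tau$, with $C_1$ independent of $\mu$.

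At $s=s_0$, another integration by parts gives $\|xf\|^2=2\mu I+4\mu\<xf,f_x\>$. Thus $\|xf\|^2\le4\mu(1+4N)I$. Take $\mu=c\tau$, with $c$ so small that this is at most $r^2I/2$. Then $\|f1_{(-r,r)}\|^2\ge I/2\ge\e^{-C/\tau}$. Since $|f(s_0,\cdot)|\le C\tau^{-1/4}$, this proves \eqref{Obs}.

(2) Let $F$ range over the functions that vanish outside $A\times O$ and satisfy $|F|\le M_0:=\e^{C_2/\tau}\|h\|_\infty$. For every $f$ as in (1), duality and \eqref{Obs} give, for large $C_2$,
$$\min_F\int_\T\bar w(\tau)f(\tau)=\int_\T hf(0)-M_0\int_{A\times O}|f|\le\e^{-3/\tau}\|h\|_\infty.$$
The set of all resulting $\bar w(\tau)$ is convex and weakly compact in $L^2(\T)$. By the Hahn-Banach theorem it meets the closed ball of radius $\e^{-3/\tau}\|h\|_\infty$. Finally, $\|\bar w\|_\infty\le\e^K(\|h\|_\infty+M_0)$.
\end{proof}

The successful controls in (2) form a weakly compact convex set. We always take its element of least $L^2$-norm, which depends measurably on $(B,1_A)$.

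\section{One-step estimate for $P_\tau$}

Fix a non-empty open interval $O\subset\T$ and $\lambda>0$. For a function $u$ of $(t,x)$, let
$$\cT_\eps(u):=\big\{(t,x):|\si(u)|\le\eps,\ |\si'(u)|\ge\eps^{1/4}\big\}.$$
We call a function $u$ on $[0,\tau]\times\T$ \emph{$\tau$-good} under the following conditions.
\begin{itemize}
\item In case {\bf (G)}: $|\si(u)|\ge\lambda$ on $[0,\tau]\times O$, and $|\cT_\eps(u)|\le\eps^{1/8}$ for all dyadic $\eps=2^{-n}\le\e^{-1/\tau}$.
\item In case {\bf (J)}: the set of $t\in(0,\tau/2)$ with $\inf_O|\si(u(t))|\ge\lambda$ has measure at least $\tau/4$.
\end{itemize}
For the solution $u$ starting from $\ph$, let $\Omega_*$ be the event that $u$ is $\tau$-good, and put
$$Q_\tau g(\ph):=\E[g(u(\tau))1_{\Omega_*}].$$
Given $m>0$, $q\in\{2,\infty\}$ and measurable $f,g:E\to[0,1]$, let $[f,g]_q$ be the infimum of all $A\ge0$ such that
$$g(\ph)-f(\psi)\le A\,V(\ph)^m\|\ph-\psi\|_q\quad\text{whenever }\ph,\psi\in E,\ V(\ph)<\infty.$$

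\begin{theorem}\label{T2}
There are $m>0$ and $\tau_0\in(0,1/2]$ such that for all $\tau\in(0,\tau_0]$ and all measurable $f,g:E\to[0,1]$,
$$[P_\tau f,Q_\tau g]_\infty\le\e^{m/\tau}+\e^{-2/\tau}[f,g]_2.$$
In case {\bf (J)}, this is asserted for the noise $L^\eta$ with $0<\eta<\eta_0(\tau)$.
\end{theorem}

We may assume that $[f,g]_2<\infty$. Fix $\ph,\psi$ with $V(\ph)<\infty$, and put
$$h:=\psi-\ph,\qquad H:=\|h\|_\infty,\qquad R:=\e^{1/\tau}V(\ph),\qquad M:=R^\kappa H.$$
We have to prove that
\begin{equation}\label{Goal}
Q_\tau g(\ph)-P_\tau f(\psi)\le R^mH+\e^{-2/\tau}[f,g]_2V(\ph)^mH.
\end{equation}
This is trivial if $H=0$ or $H\ge R^{-m}$, so let $0<H<R^{-m}$.

The parameters $\dd,n,\ell,\eps,\iota$ below lie between $R^{-C}$ and $R^C$, with $C$ independent of $m$. We choose $m$ after them, and $\tau_0$ last. In particular, $R$ is as large as we wish, and $M\le R^{\kappa-m}$ is smaller than any prescribed product of powers of these parameters.

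\begin{proof}[Proof of Theorem \ref{T2} in case {\bf (G)}]
(i) \emph{The forecast.} Let $\dd:=R^{-\kappa-3}$, so that $\dd M\le\e^{-3/\tau}H$. Let
$$\Omega_0:=\{\|u\|_{C^{1/6}([0,\tau]\times\T)}\le R^2\}.$$
By \eqref{Mom}, $\P(\Omega_0^c)\le C\dd^4$. On $\Omega_0$, the $1/6$-H\"older seminorms of $b'(u)$ and $\si(u)$ are at most $CR^2$.

Divide $[0,\tau]\times\T$ into $n\times n$ equal cells, where $n:=\lceil(R^3/\dd)^6\rceil$. Let $B_1,\dots,B_N$ be all the functions which are constant on each cell and take values in a fixed $\dd/2$-net of $[-K,K]$ with at most $C/\dd$ points. Then $N\le(C/\dd)^{n^2}$, and $\min_j\|b'(u)-B_j\|_\infty\le\dd$ on $\Omega_0$. Put $\ell:=\log(N\dd^{-4})$. For $v\in C([0,\tau]\times\T)$ define
\begin{equation}\label{pi}
\pi_j(v):=\frac{\exp(-\ell\dd^{-1}\|b'(v)-B_j\|_\infty)}{\sum_{i=1}^N\exp(-\ell\dd^{-1}\|b'(v)-B_i\|_\infty)}.
\end{equation}
Then $\sum_j\pi_j=1$, and
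\begin{equation}\label{pi1}
|\log\pi_j(v)-\log\pi_j(u)|\le2K\ell\dd^{-1}\|v-u\|_\infty.
\end{equation}
Call $j$ \emph{accurate} if $\|b'(u)-B_j\|_\infty\le2\dd$. On $\Omega_0$ we have
\begin{equation}\label{pi2}
\sum_{j\text{ not accurate}}\pi_j(u)\le N\e^{-\ell}=\dd^4.
\end{equation}
Let $F_j,\bar w_j$ be given by Lemma \ref{L3} for $B=B_j$ and $A=(0,\tau/2)$. They are deterministic and bounded by $M$.

(ii) \emph{An adapted coupling for each $j$.} Let $\eps$ be the largest dyadic number with $\eps^{1/80}\le\dd/\ell$, and let $\iota:=(\eps/R^3)^6$. Note that $\eps\le\e^{-1/\tau}$ and $\iota^{1/10}\le\dd/\ell$.

Let $G^1$ be the heat kernel of $\R$, multiplied by a smooth function of $(t,x)$ which equals $1$ near the origin and is supported in $(-1,1)^2$. Put $G^\iota_t(x):=\iota^{-1}G^1_{t/\iota^2}(x/\iota)$, regarded as a kernel on $\T$. Then
$$(\partial_t-\Delta)G^\iota=\dd_{(0,0)}-\Gamma^\iota,$$
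where $\Gamma^\iota$ is smooth, is supported in $[0,\iota^2]\times[-\iota,\iota]$, and has Lipschitz constant at most $C\iota^{-5}$. Consequently,
\begin{equation}\label{Ker}
G-G\star\Gamma^\iota=G^\iota.
\end{equation}
By scaling, Lemma \ref{L2} applies to $G^\iota$ with $A_1=C\iota^{1/5}\iota^{-1/10}=C\iota^{1/10}$. It applies to $\Gamma^\iota$ with $A_1=C\iota^{-5}$.

For $1\le j\le N$, let $w_j$ solve
\begin{equation}\label{wj}
w_j=\e^{t\Delta}h+G\star[b(u+w_j)-b(u)]+G\star\big([\si(u+w_j)-\si(u)]W\big)+G\star D_j,
\end{equation}
where
\begin{gather*}
X_j:=1_{\{t\le\theta\}}[\si(u+w_j)-\si(u)],\qquad X_j^1:=X_j1_{\{|\si(u)|>\eps\}},\qquad X_j^0:=X_j-X_j^1,\\
U_j:=\Gamma^\iota\star(X_j^1W),\qquad D_j:=1_{\{t\le\theta\}}1_{\{|\si(u)|>\eps/2\}}(F_j-\hat U_j).
\end{gather*}
Here $\hat U_j$ is $U_j$ truncated at $\pm\iota^{-6}M$. The stopping time $\theta$ is the same for all $j$:
$$\theta:=\tau\wedge\inf\Big\{t:\max_j\|w_j(t)\|_\infty\ge2M\ \text{ or }\ |\cT_\eps(u)\cap([0,t]\times\T)|\ge2\eps^{1/8}\Big\}.$$
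To construct these processes, first omit the factors $1_{\{t\le\theta\}}$. The equations are then globally Lipschitz and are solved by Picard iteration. This defines $\theta$. After $\theta$, continue $v_j:=u+w_j$ as a solution of \eqref{E}.

By the comparison principle, after $\theta$ all the $v_j$ lie between the two solutions starting at time $\theta$ from $u(\theta)\pm2M$. So \eqref{Mom} gives a bound which does not depend on $N$:
\begin{equation}\label{wstar}
\E w_*^4\le CM^4,\qquad w_*:=\max_j\sup_{[0,\tau]\times\T}|w_j|.
\end{equation}

(iii) \emph{The change of measure.} Where $D_j\ne0$ we have $|\si(v_j)|\ge\eps/2-2KM\ge\eps/4$. Put $k_j:=D_j/\si(v_j)$ there, and $k_j:=0$ elsewhere. Then $k_j$ is predictable and
$$|k_j|\le k_*:=8\eps^{-1}\iota^{-6}M\le1.$$
The process $v_j$ solves \eqref{E} with initial value $\psi$ and noise $\dot W+k_j$. Let $Z_j:=\exp(-\int k_j\,\d W-\frac12\int k_j^2)$. By Girsanov's theorem and uniqueness in law, the law of $v_j$ under $Z_j\P$ is that of the solution starting from $\psi$. Since $\sum_j\pi_j=1$, this gives
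$$P_\tau f(\psi)=\sum_j\E\big[Z_j\pi_j(v_j)f(v_j(\tau))\big].$$
By \eqref{pi1} and $\e^x\ge1-|x|$,
$$Z_j\pi_j(v_j)\ge\pi_j(u)\Big(1-\max_i|\log Z_i|-2K\ell\dd^{-1}w_*\Big).$$
The integrals $\int k_i\,\d W$ are sub-Gaussian with parameter $k_*$. Hence
$$\E\max_i|\log Z_i|\le k_*\sqrt{2\log(2N)}+k_*^2\le C\ell k_*.$$
Together with \eqref{wstar}, this gives for large $m$
\begin{equation}\label{TV1}
\sum_j\E\big[\pi_j(u)f(v_j(\tau))\big]\le P_\tau f(\psi)+R^mH.
\end{equation}

(iv) \emph{The contraction.} We have $|X_j^1|\le2KM$ and
$$|X_j^0|\le2M\big(|\si'(u)|+2KM\big)1_{\{|\si(u)|\le\eps,\ t\le\theta\}}.$$
By the definitions of $\cT_\eps$ and $\theta$, it follows that $\|X_j^0\|_{10}\le CM\eps^{1/80}$. Apply Lemma \ref{L2} with $s=\ell$, and take a union bound over $j$. We obtain an event $\Omega_1$, with $\P(\Omega_1^c)\le3N\e^{-\ell}=3\dd^4$, on which for all $j$
\begin{equation}\label{Conc}
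|G\star(X_j^0W)|+|G^\iota\star(X_j^1W)|\le C\dd M,\qquad|U_j|\le C\iota^{-5}\ell M\le\iota^{-6}M.
\end{equation}

On $\Omega_0$, the oscillation of $\si(u)$ over a box of size $\iota^2\times2\iota$ is at most $CR^2\iota^{1/6}<\eps/2$. So if $|\si(u)|\le\eps/2$ at $(t,x)$, the integrand defining $U_j(t,x)$ vanishes identically. By the local property of the It\^o integral and Fubini's theorem, a.s.\ on $\Omega_0$ we have $U_j=0$ a.e.\ on $\{|\si(u)|\le\eps/2\}$. On $\Omega_*$, the control $F_j$ also vanishes on this set.

Thus, on $\Omega_*\cap\Omega_0\cap\Omega_1$, we have $D_j=F_j-U_j$ a.e.\ up to time $\theta$. By \eqref{Ker}, \eqref{wj} and the stochastic Fubini theorem, the error $e_j:=w_j-\bar w_j$ then satisfies, up to time $\theta$,
$$e_j=G\star[b(u+w_j)-b(u)-B_j\bar w_j]+G\star(X_j^0W)+G^\iota\star(X_j^1W).$$
The expression in square brackets is bounded by $K|e_j|+KM^2+M\|b'(u)-B_j\|_\infty$. So \eqref{Conc} and Gronwall's lemma give
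$$|e_j|\le C(\tau+\dd)M<M\ \text{ for all }j,\qquad|e_j|\le C\dd M\ \text{ for accurate }j.$$
The first bound and the goodness of $u$ show that $\theta=\tau$. The second bound, Lemma \ref{L3} and \eqref{pi2} then give, on the same event,
$$\Sigma:=\sum_j\pi_j(u)\|w_j(\tau)\|_2\le C\e^{-3/\tau}H.$$
Off $\Omega_0\cap\Omega_1$ we use $\Sigma\le w_*$ and \eqref{wstar}. Altogether, $(\E[\Sigma^21_{\Omega_*}])^{1/2}\le C\e^{-3/\tau}H$.

Finally, by the definition of $[f,g]_2$,
\begin{align*}
Q_\tau g(\ph)&=\sum_j\E\big[\pi_j(u)g(u(\tau))1_{\Omega_*}\big]\\
&\le\sum_j\E\big[\pi_j(u)f(v_j(\tau))\big]+[f,g]_2\,\E\big[V(u(\tau))^m\Sigma1_{\Omega_*}\big].
\end{align*}
By the Cauchy-Schwarz inequality and \eqref{Mom}, the last expectation is at most $C_m\e^{-3/\tau}V(\ph)^mH$. With \eqref{TV1}, this proves \eqref{Goal} for small $\tau_0$.
\end{proof}

In the jump case $u$ is not continuous in $(t,x)$, and the delayed cancellation in step (ii) is not available. We cancel the multiplicative term at once instead, by rescaling the jumps.

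\begin{proof}[Proof of Theorem \ref{T2} in case {\bf (J)}]
(i) \emph{The forecast.} Put
$$c_0:=\tfrac14\min(\alpha,2-\alpha),\qquad\dd:=R^{-(\kappa+3)/c_0},\qquad\eps:=\dd^{21},\qquad\eta_0:=\dd/2.$$
Then $\dd^{c_0}M=\e^{-3/\tau}H$. Let $\Lambda:=\rho((\dd/2,\dd])$, which is comparable to $\dd^{-\alpha}$. Represent the finitely many jumps of $L^\eta$ on $[0,\tau]$ as
$$z_i=r_i\big(\sqrt{1-\dd^2}\,\zeta_i+\dd\xi_i\big),\qquad t_1<t_2<\cdots,$$
with independent standard normal $\zeta_i,\xi_i$. Call an atom \emph{large} if $r_i>\dd$, and \emph{small} otherwise.

Let $\sG$ be generated by the points $(t_i,y_i,r_i,\zeta_i)$ of the large atoms. Let $\bar u$ be the $\sG$-measurable solution starting from $\ph$ and driven by the large atoms only, with jumps $r_i\sqrt{1-\dd^2}\,\zeta_i$. The omitted noise has variance at most $C\dd^{2-\alpha}$, and $\si$ is bounded. So by \eqref{Gr},
\begin{equation}\label{ubar}
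\E\|u(t)-\bar u(t)\|_2^2\le C\dd^{4c_0},\qquad t\le\tau.
\end{equation}
With sums taken over the large atoms, define
\begin{gather*}
A:=\big\{t\in(0,\tau/2):\|(\lambda-|\si(\bar u(t))|)^+\|_{L^2(O)}\le\dd^{c_0}\big\},\\
\Theta:=\sum_i\big[(1+r_i^2)(1+\zeta_i^2)+(\tau-t_i)^{-1/2}\big]+\sum_{i<k}(t_k-t_i)^{-1/2},\\
\Omega_0:=\{\Theta\le\dd^{-5},\ |A|\ge\tau/8\}\in\sG.
\end{gather*}
We have $\E\Theta\le C\dd^{-2\alpha}\le C\dd^{-4}$. On $\Omega_*\cap\{|A|<\tau/8\}$, the inequality $K\|u(t)-\bar u(t)\|_2>\dd^{c_0}$ holds on a set of times of measure at least $\tau/8$. Hence \eqref{ubar} and Markov's inequality give
\begin{equation}\label{Om0}
\P(\Omega_*\setminus\Omega_0)\le C\dd^{2c_0}.
\end{equation}
On $\Omega_0$, let $F,\bar w$ be given by Lemma \ref{L3} for $B=b'(\bar u)$ and this set $A$. They are $\sG$-measurable and bounded by $M$.

(ii) \emph{The coupling.} Off $\Omega_0$, let $u+w$ be the solution starting from $\psi$ with the same noise as $u$. On $\Omega_0$, define $w$ pathwise by
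$$w=\e^{t\Delta}h+G\star[b(u+w)-b(u)]+\sum_{t_i<t}G_{t-t_i}(\cdot-y_i)\,d_i.$$
Here we write $w_i:=w(t_i,y_i)$, we let $\si_i$ and $\si_i^*$ be the values of $\si(u)$ and $\si(u+w)$ at $(t_i,y_i)$, and
$$d_i:=\begin{cases}(\si_i^*-\si_i)z_i+\Lambda^{-1}F(t_i,y_i)1_{\{r_i>\dd/2,\ |\si_i|\ge\eps\}}&\text{for small atoms},\\[2pt]
(\si_i^*-\si_i)z_i1_{\{|\si_i|<\eps,\ |w_i|\le\eps/(2K)\}}&\text{for large atoms}.\end{cases}$$
The sum over the atoms equals
$$\Xi_0+\Xi_1+\Xi_2+G\star(F1_{\{|\si(u)|\ge\eps\}}).$$
In this expression $\Xi_0$ comes from the large atoms, $\Xi_1$ from the terms $(\si_i^*-\si_i)z_i$ of the small atoms, and $\Xi_2$ is the compensated sum of the terms containing $F$.

Let $Y(t,x):=\E[w(t,x)^2|\sG]$. Given $\sG$, the small atoms still form a Poisson measure, and $u,w$ are predictable in the filtration enlarged by $\sG$. So on $\Omega_0$,
\begin{equation}\label{Xi12}
\E[\Xi_1^2|\sG]\le C\dd^{2-\alpha}\,\cI Y,\qquad\E[\Xi_2^2|\sG]\le C\Lambda^{-1}M^2.
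\end{equation}
For a large atom, \eqref{Z} gives $|d_i|\le C\sqrt\eps\,|w_iz_i|$, and $\xi_i$ is independent of $w_i$ given $\sG$. There are at most $\Theta$ large atoms. Let $Y_*$ be the maximum of $Y(t_i,y_i)$ over them, and put
$$\Psi(t,x):=\sum_{\text{large},\ t_i<t}(t-t_i)^{-1/2}G_{t-t_i}(x-y_i).$$
By the Cauchy-Schwarz inequality, on $\Omega_0$,
\begin{equation}\label{Xi0}
\E[\Xi_0^2|\sG]\le C\eps\Theta^2Y_*\Psi\le C\dd^{11}Y_*\Psi.
\end{equation}
Since $\si$ and $F$ are bounded, $Y$ is integrable and $Y_*<\infty$. Moreover $\cI\Psi\le\pi\Psi$. So \eqref{Gr} yields $Y\le CM^2+C\dd^{11}Y_*\Psi$. At a large atom, $\Psi\le C\Theta^2\le C\dd^{-10}$. Hence $Y_*\le CM^2+C\dd Y_*$, and we conclude that on $\Omega_0$,
\begin{equation}\label{Yb}
Y_*\le CM^2,\qquad Y\le CM^2(1+\dd^{11}\Psi).
\end{equation}
We also note that on $\Omega_0$,
\begin{equation}\label{Psi}
\|\Psi(\tau)\|_1+\int_0^\tau\|\Psi(t)\|_1\,\d t+\sup_{t\le\tau}\|\cI\Psi(t)\|_1\le C\dd^{-5}.
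\end{equation}

(iii) \emph{The change of measure.} On $\Omega_0$, call an atom \emph{active} if $r_i>\dd/2$, $|\si_i|\ge\eps$ and $|w_i|\le\eps/(2K)$. For such an atom, $|\si_i^*-\si_i|\le|\si_i|/2$. Put $\xi_i^*:=a_i\xi_i+c_i$, where
$$(a_i,c_i):=\begin{cases}\Big(\dfrac{\si_i}{\si_i^*},\ \Big(\dfrac{\si_i}{\si_i^*}-1\Big)\dfrac{\sqrt{1-\dd^2}}\dd\,\zeta_i\Big)&\text{for large active atoms},\\[10pt]
\Big(1,\ \dfrac{F(t_i,y_i)}{\Lambda r_i\dd\si_i^*}\Big)&\text{for small active atoms}.\end{cases}$$
In all other cases, and off $\Omega_0$, put $(a_i,c_i):=(1,0)$. Let $z_i^*$ be $z_i$ with $\xi_i$ replaced by $\xi_i^*$. Let $v$ be the solution starting from $\psi$ with the jumps $z_i^*$.

Let $\Omega_1$ be the event that $|w_i|\le\eps/(2K)$ for all atoms with $r_i>\dd/2$. On $\Omega_0\cap\Omega_1$ we have $\si_i^*z_i^*=\si_iz_i+d_i$ for every $i$. So $v=u+w$ outside $\Omega_0\setminus\Omega_1$. By \eqref{Yb}, \eqref{Psi} and the compensation formula for the small atoms,
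$$\P(\Omega_0\setminus\Omega_1)\le C\eps^{-2}(\dd^{-5}+\Lambda)M^2.$$

Now condition on the points $(t_i,y_i,r_i,\zeta_i)$ of \emph{all} atoms. Then $a_i\in[2/3,2]$ and $c_i$ are functions of $\xi_1,\dots,\xi_{i-1}$, or equivalently of $\xi_1^*,\dots,\xi_{i-1}^*$. By the chain rule, the mean relative entropy of the conditional law of $(\xi_i^*)$ with respect to that of $(\xi_i)$ is
$$\E\sum_i\Big(\frac{a_i^2+c_i^2-1}2-\log a_i\Big)\le C\,\E\sum_i\big((a_i-1)^2+c_i^2\big)\le C\eps^{-2}\dd^{-7}M^2.$$
In the last step we used $|a_i-1|\le2K|w_i|/\eps$ and \eqref{Yb}. By Pinsker's inequality, for large $m$,
\begin{equation}\label{TV2}
\E f(u(\tau)+w(\tau))\le P_\tau f(\psi)+C\dd^{-25}M\le P_\tau f(\psi)+R^mH.
\end{equation}

(iv) \emph{The contraction.} On $\Omega_0$, the error $e:=w-\bar w$ satisfies
$$e=G\star\big[b(u+w)-b(u)-b'(\bar u)\bar w\big]-G\star(F1_{\{|\si(u)|<\eps\}})+\Xi_0+\Xi_1+\Xi_2.$$
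The expression in square brackets is bounded by $K|e|+KM^2+KM|u-\bar u|$. Since $\eps<\lambda/2$, the definition of $A$ gives
$$\|F(t)1_{\{|\si(u(t))|<\eps\}}\|_2\le2\lambda^{-1}M\big(\dd^{c_0}+K\|u(t)-\bar u(t)\|_2\big).$$
Therefore \eqref{ubar}, \eqref{Xi12}--\eqref{Psi} and Gronwall's lemma yield $\E[\|e(\tau)\|_21_{\Omega_0}]\le C\dd^{c_0}M$. On $\Omega_*\setminus\Omega_0$ we use \eqref{Lip}, \eqref{Om0} and the Cauchy-Schwarz inequality. With Lemma \ref{L3}, we obtain
$$\E\big[\|w(\tau)\|_21_{\Omega_*}\big]\le C\e^{-3/\tau}H.$$
Finally,
$$Q_\tau g(\ph)\le\E f(u(\tau)+w(\tau))+[f,g]_2\,\E\big[\|w(\tau)\|_21_{\Omega_*}\big],$$
so \eqref{Goal} follows from \eqref{TV2}.
\end{proof}

\section{Proof of Theorem 1.1}

We keep $O,\lambda,m,\tau_0$ from Section 3. Fix an integer $k\ge2$ with $k\gamma>1$, where $\gamma$ is from \eqref{Inc}. For $T_0,T\in(0,\tau_0]$, put
$$\tau_n:=\frac{Tn^{-k}}{2\sum_{j\ge1}j^{-k}},\qquad s_1:=T_0,\qquad s_{n+1}:=s_n+2\tau_n.$$
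Then $s_n\uparrow T_0+T$. For the solution $u$ starting from $\ph$, let
$$p(\ph):=\P\big(u(s_n+\cdot)\text{ is not $\tau_n$-good for some }n\ge1\big).$$
In case {\bf (J)}, $p(\ph)$ stands for the supremum of this probability over the noises $L^\eta$, $0<\eta<1$.

\begin{theorem}\label{T3}
There is a constant $C$ such that for all $T_0,T\in(0,\tau_0]$, $t\ge T_0+T$ and $\ph,\psi\in E$,
$$\|P_t(\ph,\cdot)-P_t(\psi,\cdot)\|_\var\le p(\ph)+T_0^{-m-1}\e^{C/T}(1+\|\ph\|_\infty)^m\|\ph-\psi\|_2.$$
In case {\bf (J)} the factor $(1+\|\ph\|_\infty)^m$ can be omitted.
\end{theorem}

\begin{proof}
The left side is non-increasing in $t$, so let $t=T_0+T$. Since $E$ is a Borel subset of $L^2(\T)$ with the induced Borel structure, it suffices to bound $P_tf(\ph)-P_tf(\psi)$ for $f:E\to[0,1]$ which is Lipschitz with respect to $\|\cdot\|_2$.

Fix $n_0\ge1$. In case {\bf (J)}, work with $L^\eta$ for $\eta<\min_{n\le n_0}\eta_0(\tau_n)$. Define
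$$f_n:=P_{t-s_n}f,\qquad g_{n_0+1}:=f_{n_0+1},\qquad g_n:=Q_{\tau_n}P_{\tau_n}g_{n+1}\quad(n\le n_0),$$
and let $A_n:=[f_n,g_n]_\infty$. By Lemma \ref{L1},
$$A_{n_0+1}\le C\,{\rm Lip}(f),\qquad[P_{\tau_n}f_{n+1},P_{\tau_n}g_{n+1}]_2\le C\tau_n^{-1}A_{n+1}.$$
We may assume that $\tau_0$ is so small that $C\tau^{-1}\le\e^{1/\tau}$ for $\tau\le\tau_0$. Then Theorem \ref{T2} gives
$$A_n\le\e^{m/\tau_n}+\e^{-1/\tau_n}A_{n+1}.$$
Since $mn^k-\sum_{j<n}j^k\le C-n$ for all $n$, it follows that
$$A_1\le\sum_{n\ge1}\exp\Big(\frac m{\tau_n}-\sum_{j<n}\frac1{\tau_j}\Big)+C\e^{-n_0}{\rm Lip}(f)\le\e^{C/T}+C\e^{-n_0}{\rm Lip}(f).$$

By the Markov property, $P_tf(\ph)\le P_{T_0}g_1(\ph)+p(\ph)$ and $P_tf(\psi)=P_{T_0}f_1(\psi)$. Hence, with $u,v$ as in Lemma \ref{L1},
$$P_tf(\ph)-P_tf(\psi)\le p(\ph)+A_1\,\E\big[V(u(T_0))^m\|u(T_0)-v(T_0)\|_\infty\big].$$
We estimate the expectation by \eqref{Lip} or \eqref{Mom}. To finish, let $\eta\downarrow0$ in case {\bf (J)}, and then let $n_0\to\infty$.
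\end{proof}

Let $\cN:=\{\ph\in E:\si(x,\ph(x))\ne0\text{ for some }x\in\T\}$. The next lemma replaces \eqref{Z} in the Gaussian case.

\begin{lemma}\label{L5}
In case {\bf (G)}, let $\ph\in\cN$, $T_0\in(0,1)$ and $\Pi:=[T_0,1]\times\T$. Then almost surely,
\begin{equation}\label{Tr}
|\cT_\eps(u)\cap\Pi|\le\eps^{1/8}\quad\text{for all sufficiently small dyadic }\eps.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in[0,1]$, let $u^a$ solve \eqref{E} with $b$ replaced by $b+a\si\tanh\si$. By Girsanov's theorem, the laws of $u^a$ and $u$ on $[0,1]$ are equivalent. So it suffices to prove \eqref{Tr} for one of the $u^a$. By {\bf (A)}, the map $a\mapsto u^a(t,x)$ is continuously differentiable in $L^2(\P)$. Its derivative $q^a$ is the continuous solution of
$$\partial_tq=\Delta q+B^aq+\si'(u^a)q\dot W+(\si\tanh\si)(u^a),\qquad q(0)=0,$$
where $B^a$ is bounded and predictable. The source is non-negative, so $q^a\ge0$.

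(1) We show that a.s.\ $q^a>0$ on $(0,1]\times\T$, by the argument of Mueller \cite{Mu} and Shiga \cite{Sh}. Since $\ph\in\cN$, the source is positive near some point $(0,x_0)$. By the local property of the It\^o integral, $q^a$ cannot vanish identically on an initial time interval. So there are a.s.\ arbitrarily small rational times $s$ at which $q^a(s)$ is bounded below on some interval.

Consider the equation without source, started at a time $s$ from a continuous $\chi$ with $0\le\chi\le1$. By the moment bounds for stochastic convolutions, its solution stays within $1/8$ of $\e^{(\cdot-s)\Delta}\chi$ on $[s,s+1/n]\times\T$ with conditional probability at least $1-Cn^{-2}$. Fix $t\in(0,1]$ and a lower bound for the length of an interval $I$. If $\chi=1$ on $I$ and $n$ is large, then $\e^{(t/n)\Delta}\chi\ge1/4$ on the $1/n$-neighbourhood of $I$. By linearity and comparison, a bound $q^a(s)\ge c$ on $I$ therefore gives $q^a(s+t/n)\ge c/8$ on this neighbourhood, outside an event of probability $Cn^{-2}$.

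After $n$ such steps the circle is covered, outside an event of probability $C/n$. The same iteration with $I=\T$ keeps $q^a$ positive from then until time $1$. Letting $n\to\infty$ proves the claim.

(2) For $j\ge1$ and $x\in\T$, let
$$S:=\{z\in[-j,j]:|\si(x,z)|\le\eps,\ |\si'(x,z)|\ge\eps^{1/4}\}.$$
On an interval of length $\eps^{1/4}/(2K)$ which meets $S$, we have $|\si'(x,\cdot)|\ge\eps^{1/4}/2$. So the part of $S$ in this interval has measure at most $4\eps^{3/4}$. Hence $|S|\le Cj\eps^{1/2}$.

For fixed $(t,x)$ we have $u^a=u^0+\int_0^aq^{a'}\d a'$ with $q^{a'}\ge0$. A change of variables gives
$$\int_0^11_S(u^a(t,x))\,q^a(t,x)\,\d a\le|S|\quad\text{a.s.}$$
Let $\Omega_j^a:=\{q^a\ge1/j\text{ and }|u^a|\le j\text{ on }\Pi\}$. Integrating over $\Pi$, we obtain
$$\int_0^1\E\big[|\cT_\eps(u^a)\cap\Pi|\,1_{\Omega_j^a}\big]\,\d a\le Cj^2\eps^{1/2}.$$
By Markov's inequality and the Borel-Cantelli lemma for $\d a\otimes\P$, for a.e.\ $a$ the process $u^a$ satisfies \eqref{Tr} a.s.\ on every $\Omega_j^a$. By (1), $\P(\bigcup_j\Omega_j^a)=1$.
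\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We begin with (ii). Take $\lambda:=\inf_{O\times\R}|\si|$. By \eqref{Z}, the set $\cT_\eps(u)$ is empty for $\eps<(2K)^{-2}$. So, for small $\tau_0$, every path is good and $p(\ph)=0$. Theorem \ref{T3} with $T_0=T=\tau_0(t\wedge1)$ gives \eqref{GE}.

We turn to (i), where the variance of $L$ may be infinite. Removing the atoms with $r_i>j$ changes the solutions on $[0,t]$ only on an event of probability at most $t\rho((j,\infty))$. So, by Lemma \ref{L1}, $u(s)$ is still continuous in probability as an $L^2(\T)$-valued function of $s$ and of the initial value. The implication (b)$\Rightarrow$(c) is clear.

\emph{Step 1: {\rm (b)} holds for $\ph\in\cN$ and all $t>0$.} Choose $O$, $\lambda$ and $r_0>0$ such that $|\si(\chi)|\ge\lambda$ on $O$ whenever $\|\chi-\ph\|_\infty\le r_0$.

In case {\bf (G)}, Lemma \ref{L5} gives, for fixed $T_0$,
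$$\limsup_{T\downarrow0}p(\ph)\le\P\Big(\sup_{s\le2T_0}\|u(s)-\ph\|_\infty>r_0\Big).$$
The right side tends to $0$ as $T_0\downarrow0$. So (b) follows from Theorem \ref{T3}.

In case {\bf (J)}, take $T_0=T<t/2$ so small that $\|\e^{s\Delta}\ph-\ph\|_\infty\le r_0/3$ for $s\le2T$. Remove the atoms with $r_i>1$. This changes $P_{2T}(\psi,\cdot)$ by at most $CT$ in total variation, uniformly in $\psi$. By \eqref{Inc} and $k\gamma>1$,
$$\E\sup_n\|\tilde u(s_n)\|_\infty\le CT^\gamma+C\sum_n\tau_n^\gamma\le CT^\gamma.$$
Consider the set of $s\in(s_n,s_n+\tau_n/2)$ with $\|\tilde u(s)-\tilde u(s_n)\|_\infty>r_0/3$. By \eqref{Inc} again, its measure exceeds $\tau_n/4$ with probability at most $C\tau_n^\gamma$. Hence $p(\ph)\le CT^\gamma$, and Theorem \ref{T3} gives
$$\limsup_{\|\psi-\ph\|_2\to0}\|P_t(\psi,\cdot)-P_t(\ph,\cdot)\|_\var\le C(T+T^\gamma).$$
Now let $T\downarrow0$.

\emph{Step 2: {\rm (a)}$\Rightarrow${\rm (b)}.} We claim that a.s.\ $u(s)\in\cN$ for some rational $s\in(0,t)$. On the complementary event, continuity in probability gives $\si(u(s))=0$ for a.e.\ $s<t$. On this event the stochastic integral vanishes up to time $t$, as one sees by stopping when $\int_0^s\|\si(u(r))\|_2^2\,\d r$ becomes positive. There $u(s)=\Phi_s\ph$ for a.e.\ $s<t$. By (a), the event must therefore be null.

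Given $\eps>0$, choose rationals $q_1<\dots<q_j$ in $(0,t)$ such that some $u(q_i)$ lies in $\cN$ with probability at least $1-\eps$. Let $\Omega_i$ be the event that $i$ is the first such index. Let $v$ be the solution starting from $\psi$ with the same noise. By the Markov property,
$$\|P_t(\ph,\cdot)-P_t(\psi,\cdot)\|_\var\le\eps+\sum_{i=1}^j\E\Big[1_{\Omega_i}\big\|P_{t-q_i}(u(q_i),\cdot)-P_{t-q_i}(v(q_i),\cdot)\big\|_\var\Big].$$
As $\|\psi-\ph\|_2\to0$, the sum tends to $0$ by Step 1 and dominated convergence. This proves (b).

\emph{Step 3: {\rm (c)}$\Rightarrow${\rm (a)}.} Suppose that (a) fails. By uniqueness, $u(s)=\Phi_s\ph$ for $s\le t$. Let $f$ be the indicator of $E\setminus\{\Phi_t\ph\}$, so that $P_tf(\ph)=0$. Let $v$ be the solution starting from $\ph+a$, where $a>0$ is a constant. It suffices to show that $\P(v(t)\ne u(t))$ stays bounded below as $a\downarrow0$.

In case {\bf (G)}, $w:=v-u\ge0$ by comparison. Hence $\E\int_\T w(t)\ge a\e^{-Kt}$, while $\E\|w(t)\|_2^2\le Ca^2$. The Cauchy-Schwarz inequality gives $\P(w(t)\ne0)\ge c>0$.

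In case {\bf (J)}, condition on the absence of atoms with $r_i>1$ up to time $t$. This event has positive probability. Put $\bar v(s):=\Phi_s(\ph+a)$, so that $a\e^{-Kt}\le\bar v-u\le a\e^{Kt}$ on $[0,t]\times\T$. Since $\si(u)=0$, condition \eqref{Z} gives $\si'(u)=0$, and so $|\si(\bar v)|\le Ca^2$. By \eqref{Gr}, the conditional expectation of $\|v(t)-\bar v(t)\|_2^2$ is at most $Ca^4$. Thus the conditional probability that $v(t)\ne u(t)$ tends to $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Suppose that the supports of two invariant probability measures $\mu,\nu$ contain a common point outside $\cS_t$. By (b), this point has a neighbourhood $U$ on which any two of the measures $P_t(\psi,\cdot)$ are at distance at most $1/2$. Then
$$\|\mu-\nu\|_\var\le1-\tfrac12\mu(U)\nu(U)<1.$$
This is impossible for distinct ergodic measures, which are mutually singular.

For the second assertion, fix $s>0$ and let $t_n\to\infty$. By Skorokhod's theorem there are random variables $X_n\to X$ a.s., with laws $P_{t_n-s}(\ph,\cdot)$ and $\mu$. By (b),
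$$\limsup_n\|P_{t_n}(\ph,\cdot)-\mu\|_\var\le\limsup_n\E\|P_s(X_n,\cdot)-P_s(X,\cdot)\|_\var\le\mu(\cS_s).$$
Finally, $\mu(\cS_s)\downarrow\mu(\cS)=0$ as $s\to\infty$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Bi} J.-M. Bismut, Calcul des variations stochastique et processus de sauts, \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983), 147--235.

\bibitem{CDH} C. Chong, R. C. Dalang, T. Humeau, Path properties of the solution to the stochastic heat equation with L\'evy noise, \emph{Stoch. PDE Anal. Comput.} 7 (2019), 123--168.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Ergodicity for Infinite Dimensional Systems}, Cambridge University Press, 1996.

\bibitem{DP} C. Donati-Martin, E. Pardoux, White noise driven SPDEs with reflection, \emph{Probab. Theory Related Fields} 95 (1993), 1--24.

\bibitem{EFV} L. Escauriaza, F. J. Fern\'andez, S. Vessella, Doubling properties of caloric functions, \emph{Appl. Anal.} 85 (2006), 205--223.

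\bibitem{HM06} M. Hairer, J. C. Mattingly, Ergodicity of the 2D Navier-Stokes equations with degenerate stochastic forcing, \emph{Ann. of Math.} 164 (2006), 993--1032.

\bibitem{HM18} M. Hairer, J. C. Mattingly, The strong Feller property for singular stochastic PDEs, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018), 1314--1340.

\bibitem{HL} F. Huang, Z. Liu, A counterexample to single-control null controllability of stochastic heat equations, arXiv:2611.34337.

\bibitem{LR} G. Lebeau, L. Robbiano, Contr\^ole exact de l'\'equation de la chaleur, \emph{Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem{LX} Z. Liu, S. Xiang, A note on the strong Feller property via the moment method, arXiv:2605.26439.

\bibitem{LXZ} Z. Liu, S. Xiang, Z. Zhang, Exponential mixing for the stochastic Allen-Cahn equation with localized white noise, arXiv:2605.06009.

\bibitem{MT} F. McSherry, K. Talwar, Mechanism design via differential privacy, \emph{Proc. 48th IEEE FOCS} (2007), 94--103.

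\bibitem{Mu} C. Mueller, On the support of solutions to the heat equation with noise, \emph{Stochastics Stochastics Rep.} 37 (1991), 225--245.

\bibitem{MN} C. Mueller, D. Nualart, Regularity of the density for the stochastic heat equation, \emph{Electron. J. Probab.} 13 (2008), 2248--2258.

\bibitem{PaZ} E. Pardoux, T. Zhang, Absolute continuity of the law of the solution of a parabolic SPDE, \emph{J. Funct. Anal.} 112 (1993), 447--458.

\bibitem{PeZ} S. Peszat, J. Zabczyk, Strong Feller property and irreducibility for diffusions on Hilbert spaces, \emph{Ann. Probab.} 23 (1995), 157--172.

\bibitem{PW} K. D. Phung, G. Wang, Quantitative unique continuation for the semilinear heat equation in a convex domain, \emph{J. Funct. Anal.} 259 (2010), 1230--1247.

\bibitem{Po} C.-C. Poon, Unique continuation for parabolic equations, \emph{Comm. Partial Differential Equations} 21 (1996), 521--539.

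\bibitem{PrZ} E. Priola, J. Zabczyk, Structural properties of semilinear SPDEs driven by cylindrical stable processes, \emph{Probab. Theory Related Fields} 149 (2011), 97--137.

\bibitem{Sh} T. Shiga, Two contrasting properties of solutions for one-dimensional stochastic partial differential equations, \emph{Canad. J. Math.} 46 (1994), 415--437.

\bibitem{Shk} A. Shirikyan, Control and mixing for 2D Navier-Stokes equations with space-time localised noise, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 48 (2015), 253--280.

\bibitem{Wa} J. B. Walsh, An introduction to stochastic partial differential equations, \emph{Lecture Notes in Math.} 1180, Springer, 1986, 265--439.

\bibitem{WXZ} F.-Y. Wang, L. Xu, X. Zhang, Gradient estimates for SDEs driven by multiplicative L\'evy noise, \emph{J. Funct. Anal.} 269 (2015), 3195--3219.

\bibitem{WZ} F.-Y. Wang, T. Zhang, Log-Harnack inequality for mild solutions of SPDEs with strongly multiplicative noise, arXiv:1210.6416.

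\end{thebibliography}

\end{document}
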